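\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\l{\langle} \def\r{\rangle}
\def\a{\alpha} \def\b{\beta} \def\g{\gamma} \def\e{\varepsilon}
\def\Ga{{\it\Gamma}} \def\Del{{\it\Delta}}
\def\FF{\mathbb F}
\def\Aut{{\sf Aut}} \def\Out{{\sf Out}} \def\Cos{{\sf Cos}}
\def\K{{\bf K}} \def\O{{\bf O}} \def\C{{\bf C}} \def\N{{\bf N}}
\def\A{{\rm A}} \def\S{{\rm S}} \def\D{{\rm D}} \def\M{{\rm M}}
\def\McL{{\rm McL}} \def\SD{{\rm SD}}
\def\GL{{\rm GL}} \def\SL{{\rm SL}} \def\SU{{\rm SU}} \def\Sp{{\rm Sp}}
\def\PSL{{\rm PSL}} \def\PGL{{\rm PGL}} \def\PSU{{\rm PSU}} \def\PSp{{\rm PSp}}
\def\POm{{\rm P}\Omega}
\def\le{\leqslant} \def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title[2-arc-transitive graphs of odd order]
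{Two-arc-transitive graphs of odd order admitting an almost simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the connected graphs of odd order on which an almost simple group acts $2$-arc-transitively. Apart from complete graphs and odd graphs, they have valency $4$, $6$, $8$, $16$ or $28$, and they include infinite families for $\PSL(4,p)$, $\PSU(4,p)$ and $\Omega_7(p)$. As a consequence, the valency of a $3$-arc-transitive graph of odd order is a power of $2$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite, simple and undirected. Let $\Ga$ be a graph with vertex set $V$; its {\it order} is $|V|$. An {\it $s$-arc} is a walk $(\a_0,\dots,\a_s)$ with $\a_{i-1}\ne\a_{i+1}$ for $0<i<s$. If $G\le\Aut\Ga$ is transitive on the vertices and on the $s$-arcs, then $\Ga$ is {\it $(G,s)$-arc-transitive}, or just {\it $s$-arc-transitive}. If the quotient of $\Ga$ by the orbits of a normal subgroup of $G$ has the same valency as $\Ga$, then $\Ga$ is a {\it normal cover} of this quotient.

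The study of these graphs goes back to Tutte \cite{Tutte}, and Weiss \cite{Weiss} showed that $s\le7$ for valency at least $3$. For odd order, Li \cite{Li} lowered the bound to $s\le 3$. Building on Praeger's reduction \cite{Praeger}, he also proved that a $2$-arc-transitive graph of odd order is a normal cover of one whose group is almost simple. This left the following problem, stated in \cite{LLL2}:
\begin{quote}
{\em Determine the $(G,2)$-arc-transitive graphs of odd order for all almost simple groups $G$.}
\end{quote}

Li, Li and Lu solved it for the exceptional groups of Lie type \cite{LLL1} and for the alternating groups \cite{LLL2}. The groups $\PSL(2,q)$ and ${}^2G_2(q)$ had been treated earlier, for graphs of any order, by Hassani, Nochefranca and Praeger \cite{HNP} and by Fang and Praeger \cite{FP}. The answer for twice prime valency is announced, without proof, in \cite[Remark 1.2]{LiaoLL}. We know of no published treatment of the other classical groups or of the sporadic groups. Here we solve the problem for every almost simple group.

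\begin{theorem}\label{main}
Let $G$ be an almost simple group with socle $T$, let $\Ga$ be a connected $(G,2)$-arc-transitive graph of odd order and valency $k$, and let $\a$ be a vertex. Then one of the following holds:
\begin{itemize}
\item[(i)] $\Ga$ is the complete graph $\K_{k+1}$, and $T=\A_{k+1}$, or $T=\PSL(2,k)$ with $k$ a power of $2$, or $(T,k)=(\M_{11},10)$ or $(\M_{23},22)$;
\item[(ii)] $\Ga$ is the odd graph $\O_{k-1}$, where $k\ge4$ is a power of $2$, and $T=\A_{2k-1}$;
\item[(iii)] $T$, $T_\a$ and $k$ are as in a line of Table~{\rm\ref{tab}}, and $\Ga$ is a graph from the example named in that line.
\end{itemize}
Conversely, these graphs are $2$-arc-transitive and have odd order. Line $3$ gives two graphs, and each of lines $4$--$9$ gives exactly one graph for each group $T$ listed.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{|c|l|l|l|c|c|}\hline
&T&\mbox{Condition}&T_\a&k&\mbox{Example}\\ \hline
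1&\PSL(2,q)&q\equiv\pm3\pmod 8&\le\A_4&4&\ref{ex-ab}\\
2&{}^2G_2(q)&q\ge27&\le 2^3{:}7{:}3&8&\ref{ex-ab}\\
3&{\rm J}_1&&2^3{:}7,\ 2^3{:}7{:}3&8&\ref{ex-ab}\\
4&\PSL(2,p)&p\equiv\pm23\pmod{48}&\S_4&4&\ref{ex-L2}\\
5&\PSL(2,p)&p\equiv\pm19\pmod{40}&\A_5&6&\ref{ex-L2}\\
6&\M_{22}&&2^4{:}\A_6&16&\ref{ex-M22}\\
7&\PSL(4,p)&p\equiv13\pmod{24}&2^4{:}\A_6&16&\ref{ex-new}\\
8&\PSU(4,p)&p\equiv11\pmod{24}&2^4{:}\A_6&16&\ref{ex-new}\\
9&\Omega_7(p)&p\equiv\pm11\pmod{24}&\Sp(6,2)&28&\ref{ex-new}\\ \hline
\end{array}
\]
\caption{Here $p$ is a prime and $q$ is a prime power.}\label{tab}
\end{table}

\begin{remark}
The alternating case is quoted from \cite{LLL2}; all other groups are handled below. Lines 1, 2, 4 and 5 fall within the scope of \cite{HNP,FP}, and the graph in line 6 is classical. We have not found the infinite families of lines 7--9 in the literature. The proof uses the classification of finite simple groups, but no new machine computation.
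\end{remark}

The theorem has the following consequence for arbitrary groups.

\begin{corollary}\label{cor}
Let $\Ga$ be a connected $2$-arc-transitive graph of odd order and valency $k\ge3$. Then $\Ga$ is a normal cover of a graph in Theorem~{\rm\ref{main}}. Moreover:
\begin{itemize}
\item[(i)] if $k\notin\{4,6,8,16,28\}$, then $\Ga$ is a normal cover of $\K_{k+1}$ or $\O_{k-1}$;
\item[(ii)] if $\Ga$ is $3$-arc-transitive, then $k$ is a power of $2$, and $\Ga$ is a normal cover of $\O_{k-1}$ unless $k=4$ or $8$.
\end{itemize}
\end{corollary}

As in \cite{LLL2}, we start from the maximal subgroups of odd index, found by Liebeck and Saxl \cite{LS} and by Kantor \cite{Kantor}. What makes a uniform treatment possible is that $k-1$ is odd. This forces $G_\a$ to normalize at most one nontrivial $2$-subgroup of $G$, and to be transitive on its non-identity elements. Most subgroups of odd index fail this test at once.

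Group notation follows the Atlas \cite{Atlas}; in particular $A{\cdot}B$ is a non-split extension. We write $n_2$ for the $2$-part of an integer $n$. For a group $A$, we write $O_p(A)$ for the largest normal $p$-subgroup, $A^\infty$ for the last term of the derived series, and $A^\#$ for $A\setminus\{1\}$. Also $\SL^+=\SL$ and $\SL^-=\SU$.

\section{Examples}\label{sec-ex}

The graph $\K_{k+1}$ is $(G,2)$-arc-transitive exactly when $G$ is $3$-transitive on its vertices, which is so for the groups in Theorem~\ref{main}(i). The vertices of $\O_m$ are the $m$-subsets of a $(2m+1)$-set, with disjoint subsets adjacent. Its order is odd exactly when $m+1$ is a power of $2$, see \cite[Section 2]{LLL2}.

Let $H$ be a core-free subgroup of $G$, and let $g\in G\setminus H$ with $g^2\in H$. The coset graph $\Cos(G,H,g)$ has the right cosets of $H$ as vertices, with $Hx$ adjacent to $Hy$ when $yx^{-1}\in HgH$. Every $G$-arc-transitive graph has this form. Suppose that $G=\l H,g\r$, and that $g$ normalizes a point stabilizer $B$ in a $2$-transitive action of $H$. Then $H\cap H^g=B$, as $B$ is maximal in $H$. So the graph is connected and $(G,2)$-arc-transitive, of valency $|H:B|$.

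\begin{example}\label{ex-ab}
Let $T$ be $\PSL(2,q)$ with $q\equiv\pm3\pmod8$, or ${}^2G_2(q)$, or ${\rm J}_1$. A Sylow $2$-subgroup $E$ of $T$ is elementary abelian of order $4$, $8$ or $8$, and $\N_T(E)$ is $\A_4$, $2^3{:}7{:}3$ or $2^3{:}7{:}3$, respectively. Let $D\le\N_{\Aut(T)}(E)$ have odd order and be transitive on $E^\#$. Let $g\in T$ be an involution normalizing $D$ such that $T=\l E,D\cap T,g\r$. Then $\Cos(TD,ED,g)$ is $2$-arc-transitive of odd order and valency $|E|$.

In ${\rm J}_1$ we have $D=7$ or $7{:}3$ and $\N_T(D)=7{:}6$, and $\N_T(E)$ is the only maximal subgroup containing $ED$. This gives two graphs, of orders $3135$ and $1045$.
\end{example}

\begin{example}\label{ex-L2}
Let $T=\PSL(2,p)$. Take $(X,\ell)=(\S_4,3)$ if $p\equiv\pm23\pmod{48}$, or $(X,\ell)=(\A_5,5)$ if $p\equiv\pm19\pmod{40}$. Then $X$ is a maximal subgroup of odd index, unique up to conjugacy in $\PGL(2,p)$. Its subgroup $\D_{2\ell}$ has normalizer $\D_{2\ell}\times\l g\r$ in $T$, with $g$ an involution. So $\Cos(T,X,g)$ is $2$-arc-transitive of valency $\ell+1$. For $p=19$ it is the Perkel graph.
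\end{example}

\begin{example}\label{ex-M22}
Join two of the $77$ hexads of the Steiner system $S(3,6,22)$ when they are disjoint. The group $\M_{22}$ has subdegrees $1,16,60$ on hexads, and acts $2$-arc-transitively on this graph of valency $16$, with vertex stabilizer $2^4{:}\A_6$; see \cite{BVM}.
\end{example}

For the rest of this section let $q$ be a power of the prime $p$ with $q\equiv\pm3\pmod8$. Then $q$ is an odd power of $p$. By quadratic reciprocity, $3$ is a nonzero square in $\FF_q$ if and only if $p\equiv\pm11\pmod{24}$. In an orthogonal space $U$, let $\rho_u$ be the reflection in a nonsingular vector $u$. Recall that $\rho_u\rho_v\in\Omega(U)$ if and only if $(u,u)(v,v)$ is a square.

Let $U$ have an orthonormal basis $e_1,\dots,e_6$, and let $T=\POm(U)$. Then $T\cong\PSL(4,q)$ if $q\equiv5\pmod8$ and $T\cong\PSU(4,q)$ if $q\equiv3\pmod 8$, and $|T|_2=2^7$. Since $2$ is a non-square, the stabilizer of $\{\l e_1\r,\dots,\l e_6\r\}$ in $T$ is $X=E{:}A$. Here $E\cong2^4$ is induced by the even sign changes and $A\cong\A_6$ by the even permutation matrices. Note that $A$ is transitive on $E^\#$. Put $v=e_1+\dots+e_6$.

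\begin{lemma}\label{frame}
Each complement to $E$ in $X$ is conjugate to $A$ under a diagonal isometry. If $p\equiv\pm11\pmod{24}$, then $\N_T(A)=A\l g\r$, where $g=\rho_{e_1-e_2}\rho_v$ is an involution. Otherwise $\N_T(A)=A$.
\end{lemma}

\begin{proof}
Let $\widehat A$ be the preimage in $\Omega(U)$ of a complement. The stabilizer of $\l e_1\r$ in $\widehat A$ has shape $2.\A_5$, and acts on $\l e_1\r$ by a character which is nontrivial on $-1$. So it is not $\SL(2,5)$, and hence $\widehat A=\l-1\r\times\A_6$. The stabilizer of $\l e_1\r$ in this $\A_6$ is perfect, so it fixes $e_1$. Thus this $\A_6$ permutes a basis of the form $\pm e_1,\dots,\pm e_6$.

Now view $A$ as a group of matrices. Its two classes of subgroups $\A_5$ have fixed spaces of dimensions $2$ and $1$. So an isometry normalizing $A$ acts on $A$ as an element of $\S_6$. A matrix centralizing $A$ has the form $aI+b{\bf 1}$, where ${\bf 1}$ is the all-one matrix. It is an isometry exactly when $a^2=1$ and $b(a+3b)=0$. Thus the normalizer of $A$ in ${\rm O}(U)$ is $\S_6\times\l-1\r\times\l\rho_v\r$, where the last factor is absent if $p=3$. Its elements of determinant $1$ are those of $\pm A$ and, if $p\ne3$, of $\pm Ag$. Finally, $g\in\Omega(U)$ if and only if $2\cdot6$ is a square.
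\end{proof}

Next let $U=\FF_q\otimes\Lambda$, where $\Lambda$ is the root lattice of type $E_7$, and let $T=\Omega(U)=\Omega_7(q)$. Then $X=\{\det(w)w\mid w\in W(E_7)\}\cong\Sp(6,2)$ lies in $T$, and $|X|_2=|T|_2=2^9$. For a root subsystem $\Psi$ of type $E_6$ or $A_7$, put $X_\Psi=\{\det(w)w\mid w\in W(\Psi)\}$. These are the point stabilizers in the two $2$-transitive actions of $X$, of degrees $28$ and $36$. The sublattice orthogonal to $E_6$ is generated by a vector $v$ with $(v,v)=6$.

\begin{lemma}\label{E7}
If $\Psi$ has type $E_6$ and $p\equiv\pm11\pmod{24}$, then $\N_T(X_\Psi)=X_\Psi\times\l g\r$, where $g=-\rho_v$. In all other cases $\N_T(X_\Psi)=X_\Psi$.
\end{lemma}

\begin{proof}
The groups $W(E_6)$ and $\S_8$ are complete, so $\N_T(X_\Psi)=X_\Psi\times\C_T(X_\Psi)$. An element $c\in\C_T(X_\Psi)$ sends each root $u\in\Psi$ to $\pm u$. As the Dynkin diagram is connected, $c$ or $-c$ fixes $\Psi$ pointwise. The lattice $A_7$ has index $2$ in $\Lambda$, so it spans $U$, and $c=1$ in that case. The roots of $E_6$ span the hyperplane $v^\perp$. The only nontrivial isometry fixing $v^\perp$ pointwise is $\rho_v$, which exists only if $p\neq3$. So $c=1$ or $-\rho_v$. Since $-\rho_u\in T$ for a root $u$, we have $-\rho_v\in T$ if and only if $2\cdot 6$ is a square.
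\end{proof}

\begin{example}\label{ex-new}
Let $q=p\equiv\pm11\pmod{24}$, and take $T$, $X$ and $g$ from Lemma~\ref{frame} or from Lemma~\ref{E7}. In both cases $X$ is maximal in $T$, see \cite[Chapter 8]{BHR}, and $g\notin X$. So $\Cos(T,X,g)$ is a connected $(T,2)$-arc-transitive graph of odd order, with valency $16$ or $28$, respectively.
\end{example}

\section{Subgroups of odd index in almost simple groups}\label{sec-odd}

For odd $r$ we treat $\PSp(4,r)$, $\PSL(4,r)$ and $\PSU(4,r)$ as orthogonal groups of dimensions $5$, $6$ and $6$. We treat $\Sp(4,2)'$ as $\A_6$, $G_2(2)'$ as $\PSU(3,3)$, ${}^2G_2(3)'$ as $\PSL(2,8)$, and the Tits group as sporadic. Given a decomposition $U=U_1\oplus\dots\oplus U_t$, let $z_i$ act as $-1$ on $U_i$ and trivially on the other summands.

The next theorem is the part of \cite{LS,Kantor} that we need. See also \cite{Maslova,BHR} for the classical groups and \cite[Theorem 2.22]{BK} for the exceptional groups.

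\begin{theorem}\label{LSK}
Let $A$ be almost simple with socle $S$ of Lie type over $\FF_r$. Let $Y$ be a maximal subgroup of $A$ of odd index with $S\not\le Y$, and put $Y_0=Y\cap S$. If $r$ is even, then $Y_0$ is parabolic. If $S={}^2G_2(r)$, then $Y_0$ is a subfield subgroup, or $Y$ normalizes a subgroup of $S$ of order $2$ or $4$. If $r$ is odd and $S\ne\PSL(2,r),{}^2G_2(r)$, then up to conjugacy in $\Aut(S)$ one of the following holds.
\begin{enumerate}
\item $Y_0$ is the normalizer of a subfield subgroup over $\FF_{r_0}$, where $r=r_0^c$ with $c$ an odd prime.
\item $Y_0$ is parabolic. Here $S$ is linear, or $S=E_6(r)$ and the Levi factor has type $D_5$.
\item $S$ is classical with natural module $U$, and $Y_0$ is the stabilizer of a decomposition $U=U_1\oplus\dots\oplus U_t$, $t\ge2$, which is orthogonal if $S$ preserves a form. The group $Y$ permutes the images of the $z_i$ in $\PGL(U)$. If $t\ge3$, the $U_i$ are isometric (of equal dimension, if $S$ is linear), and they have dimension $1$ only if $S$ is orthogonal.
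\item $Y$ normalizes a torus of $S$ containing an element of order $4$; or $S=\POm_8^+(r)$, and either $Y$ centralizes an involution of $S$ or $Y_0=2^{3+6}.\PSL(3,2)$.
\item $Y$ normalizes a subsystem subgroup of type $A_1A_1$ in $G_2$ or ${}^3D_4$; $B_4$ or $D_4$ in $F_4$; $D_5$ or $D_4$ in $E_6$ or ${}^2E_6$; $A_1D_6$, $A_1^3D_4$ or $A_1^7$ in $E_7$; or $D_8$, $D_4^2$ or $A_1^8$ in $E_8$.
\item $S={}^3D_4(r)$ and $Y_0=G_2(r)$; or $S=G_2(r)$ or ${}^3D_4(r)$, and $Y_0=\N_S(\SL^\e(3,r))$ with $r\equiv\e1\pmod4$.
\item $r\equiv\pm3\pmod8$ is prime, and $(S,Y_0)$ is one of $(\Omega_7(r),\Sp(6,2))$, $(\POm_8^+(r),\Omega_8^+(2))$, $(G_2(r),G_2(2))$, $(G_2(r),2^3{\cdot}\PSL(3,2))$ and $(\PSU(3,5),\M_{10})$.
\end{enumerate}
\end{theorem}

In case (5) the centre of the subsystem subgroup has $2$-rank $d\ge1$. For $G_2$ and ${}^3D_4$ we have $d=1$. For $E_8$ we have $d\le4$ and $|S|_2\ge2^{30}$. In the other cases $d\le3$ and $|S|_2\ge2^{15}$. Hence
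\begin{equation}\label{eq-exc}
d=1\quad\mbox{or}\quad |S|_2>2^{d^2}.
\end{equation}

Let $U$ be an orthogonal space over $\FF_r$, with $r$ odd. Write $\dim U=2a+c$, where $c=1$ if $\dim U$ is odd, and otherwise $c=0$ or $2$ according as the Gram determinant is a square or not. Call $(a,c)$ the {\it type} of $U$. The order formulae give
\begin{equation}\label{eq-O}
|{\rm O}(U)|_2=2^cw^a(a!)_2,\qquad\mbox{where } w=(r^2-1)_2\ge8 .
\end{equation}

\begin{lemma}\label{decomp}
Assume case {\rm(3)} of Theorem~{\rm\ref{LSK}}.
\begin{itemize}
\item[(i)] Let $t=2$. Then either $Y$ centralizes an involution of $S$, or $S$ is orthogonal, $U$ has type $(a+b,2)$, and $U_1,U_2$ have dimensions $2a+1$, $2b+1$ in some order, where $a<b$, $b\ge2$ and $\binom{a+b}{a}$ is odd.
\item[(ii)] Let $t\ge3$. The elements $z_iz_j$ generate a $Y$-invariant $2$-subgroup $Z\ne1$ of $S$, on which $Y$ acts through $\S_t$. If $Y$ is transitive on $Z^\#$, then either $|Z|=4$, or $t=6$ and $|Z|=16$.
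\end{itemize}
\end{lemma}

\begin{proof}
(i) The common image of $z_1$ and $z_2$ in $\PGL(U)$ is centralized by $Y$, so assume that it is not in $S$. Then $S$ is not symplectic. Let $\iota$ be the $2$-part of the index in $S$ of the subgroup fixing both summands. Either $\iota=1$, or $\iota=2$ and $S$ can interchange the summands.

If $S$ is linear or unitary of dimension $n$, then $m=\dim U_1$ and $n-m$ are odd. By the order formulae, $\binom nm_2$ divides $\iota$. But $\binom nm$ is even, and it is divisible by $4$ if $n=2m$, as then $m\ge3$. This is a contradiction.

So $S$ is orthogonal. Let the summands have types $(a,c)$ and $(b,c')$ with $a\le b$. Then $c,c'\ge1$, since $z_1,z_2\notin\Omega(U)$. The space $U$ has type $(a+b+j,\,c+c'-2j)$ for some $j\ge0$. As ${\rm O}(U_1)\times{\rm O}(U_2)$ contains reflections of both spinor norms, (\ref{eq-O}) gives
\[\iota=(w/4)^j\left(\frac{(a+b+j)!}{a!\,b!}\right)_2 .\]
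If $j\ge1$ then $\iota\ge2$, and $\iota\ge4$ when the summands are isometric (recall $\dim U\ge5$). Hence $j=0$ and $c=c'=1$. The summands are then not isometric, so $\binom{a+b}a$ is odd. Since $a+b\ge2$, we get $a<b$ and $b\ge2$.

(ii) Each $z_iz_j$ has determinant $1$, and square spinor norm in the orthogonal case. The group $Z$ is the even-weight submodule of $\FF_2^t$, taken modulo the all-one vector if $t$ is even. If $t=5$ or $t\ge7$, the vectors of weights $2$ and $4$ give different $\S_t$-orbits on $Z^\#$.
\end{proof}

The facts we need on sporadic groups are read off from \cite{Atlas} and \cite{Asch}.

\begin{lemma}\label{spor}
Let $A$ be almost simple with sporadic socle $S$, let $Y\not\ge S$ be a maximal subgroup of odd index, and put $Y_0=Y\cap S$. Suppose that $O_2(Y_0)$ is trivial, or has order at least $4$ with $Y$ transitive on $O_2(Y_0)^\#$. Then $S\in\{\M_{22},\M_{23},\McL\}$, or $(S,Y_0)$ is one of
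\begin{gather*}
(\M_{11},\M_{10}),\quad(\M_{11},3^2{:}\SD_{16}),\quad(\M_{24},2^4{:}\A_8),\quad({\rm J}_1,2^3{:}7{:}3),\\
({\rm Co}_3,2^4{\cdot}\A_8),\quad({\rm Th},2^5{\cdot}\PSL(5,2)),\quad({\rm Ly},3{\cdot}\McL{:}2).
\end{gather*}
For $S\in\{\M_{22},\M_{23},\McL\}$ the following also hold.
\begin{itemize}
\item[(a)] $|S|_2=2^7$, and $S$ has $2$-rank $4$ and two classes of subgroups $2^4$. Their automizers are $\A_6$ and $\S_5$ in $\M_{22}$, are $\A_7$ and $(3\times\A_5){:}2$ in $\M_{23}$, and are both $\A_7$ in $\McL$. They are self-centralizing.
\item[(b)] The proper subgroups of odd index with trivial $O_2$ are $\M_{22}$ and $\PSL(3,4){:}2$ in $\M_{23}$, and $\M_{22}$, $\PSL(3,4){:}2$ and $\PSU(4,3)$ in $\McL$. There are none in $\M_{22}$.
\item[(c)] The involution centralizers are $2^4{:}\S_4$, $2^4{:}\PSL(3,2)$ and $2{\cdot}\A_8$, respectively. None of them contains $\A_5$.
\item[(d)] Outer automorphisms of $\McL$ interchange its two classes of subgroups $2^4$, and its two classes of subgroups $\M_{22}$.
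\end{itemize}
\end{lemma}

We use two further standard results. The first is the Borel--Tits theorem \cite[Theorem 3.1.3]{GLS}: if $S$ is simple of Lie type in characteristic $p$, then the normalizer in $\Aut(S)$ of a nontrivial $p$-subgroup of $S$ normalizes a proper parabolic subgroup. The second is the list of $2$-transitive groups \cite[Table 7.4]{Cameron}. In even degree, a nonabelian socle is one of the following: $\A_m$ of degree $m$; $\PSL(s,r)$ on points or hyperplanes, with $s$ even and $r$ odd; $\PSU(3,r)$ with $r$ odd, or ${}^2G_2(r)'$, of degree $r^3+1$; $\Sp(2m,2)$ of degree $2^{m-1}(2^m\pm1)$; $\M_{22}$ of degree $22$; or $\M_{11}$, $\M_{12}$, $\M_{24}$, ${\rm HS}$, ${\rm Co}_3$.

\section{$2$-Arc-transitive graphs}

From now on $G$, $T$, $\Ga$ and $k$ are as in Theorem~\ref{main}. Since $G$ is insoluble and $|V|$ is odd, $k$ is even and $k\ge4$.

\subsection{Stabilizers}
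Fix an edge $\{\a,\b\}$, and put
\[H=G_\a,\qquad X=T_\a,\qquad B=G_{\a\b}.\]
Let $K$ be the kernel of $H$ on the neighbourhood $\Ga(\a)$, and let $L=H/K$. Thus $L$ is $2$-transitive of degree $k$. A subgroup is {\it $H$-invariant} if $H$ normalizes it. If $N$ is such a subgroup, then $|N:N\cap H|=|NH:H|$ is odd.

\begin{lemma}\label{flip}
$T$ is arc-transitive, and some $2$-element $g\in T$ interchanges $\a$ and $\b$. It normalizes $B$ and $T_{\a\b}$, and $T=\l X,g\r$ and $G=\l H,g\r=TH$. The index $|\N_T(T_{\a\b}):T_{\a\b}|$ is even, and $|T:\N_T(T_{\a\b})|$ is not divisible by $k_2$.
\end{lemma}

\begin{proof}
We have $X\ne1$, as $|T:X|$ is odd. If $X\le K$, then adjacent vertices have the same stabilizer in $T$, and $X=1$ by connectedness. So the normal subgroup $X$ of $H$ is transitive on $\Ga(\a)$. Hence $T$ is edge-transitive and has at most two vertex orbits, of equal size. As $|V|$ is odd, $T$ is arc-transitive. The rest follows from connectedness and $|T:T_{\a\b}|=k|V|$.
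\end{proof}

We fix such an element $g$. No nontrivial subgroup of $H$ is normalized by both $H$ and $g$.

\begin{lemma}\label{local}
\begin{itemize}
\item[(i)] $O_2(B)=1$, and so $O_2(K)=O_2(T_{\a\b})=1$.
\item[(ii)] A normal subgroup of $H$ whose image in $L$ has cyclic Sylow $2$-subgroups lies in $K$.
\item[(iii)] Let $J\unlhd H$ be quasisimple. Then either $J$ induces the socle of $L$, which is isomorphic to $J/Z(J)$, or $J^g\ne J$ and $[J,J^g]=1$. The former holds if $H/J$ is soluble.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The group $B$ is transitive on $\Ga(\a)\setminus\{\b\}$, which has odd size. So the orbits of $O_2(B)$ on this set have length $1$, and $O_2(B)\le K$. Since $K\unlhd B$, we get $O_2(B)=O_2(K)$. This group is normalized by $H$ and $g$.

(ii) The image has a normal $2$-complement. This is an intransitive normal subgroup of $L$, so it is trivial. Also $L$ has no normal subgroup of order $2$, since $k\ge4$.

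(iii) If $J\not\le K$, then its image is a quasisimple normal subgroup of a $2$-transitive group, so it is the socle. If $J\le K$, then $J$ and $J^g$ are distinct quasisimple normal subgroups of $B$. So they commute, and $H/J$ is insoluble.
\end{proof}

\begin{lemma}\label{two}
Let $E\ne1$ be an $H$-invariant $2$-subgroup of $G$. Then $E=O_2(H)$ is elementary abelian of order $k=2^d\ge4$. Moreover $H=E{:}B$, the group $B$ is transitive on $E^\#$, and $K=\C_B(E)$ is isomorphic to a normal subgroup of $B/K$. Consequently:
\begin{itemize}
\item[(i)] $|G|_2\le2^d|B/K|_2^2\le2^{d^2}$;
\item[(ii)] if $d=2$, then a Sylow $2$-subgroup of $G$ is $2^2$, $\D_8$ or $\D_8\times2$;
\item[(iii)] if $d=3$ and $E\le T$, then $|T|_2\in\{2^3,2^6,2^9\}$;
\item[(iv)] every $H$-invariant subgroup $M$ with $E\unlhd M$ splits over $E$.
\end{itemize}
\end{lemma}

\begin{proof}
As $|E:E\cap H|$ is odd, $E\le O_2(H)$. By Lemma~\ref{local}(i), $O_2(H)$ embeds as a normal subgroup of $L$. So it is a minimal normal subgroup of $H$, regular on $\Ga(\a)$, and equal to $E$. Thus $H=E{:}B$, and $B$ acts on $E^\#$ as on $\Ga(\a)\setminus\{\b\}$.

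The group $K\cap K^g$ is centralized by $E$ and normalized by $B$ and $g$, so it is trivial. Hence $K$ embeds as a normal subgroup of $B/K^g\cong B/K\le\GL(d,2)$, and (i) follows. If $d=2$, then either $|K|$ is odd, or $K\cong\S_3$ and $H\cong\S_3\times\S_4$. If $d=3$, then $B/K$ is $7$, $7{:}3$ or $\PSL(3,2)$, so the normal subgroup $T_{\a\b}$ of $B$ has $2$-part $1$, $8$ or $64$. Finally, $M\cap H=E{:}(M\cap B)$ has odd index in $M$, so (iv) follows from Gasch\"utz's theorem.
\end{proof}

The next lemma lets us apply Section~\ref{sec-odd} inside subgroups of $T$.

\begin{lemma}\label{descent}
Let $J\le T$ be an $H$-invariant quasisimple subgroup with $|Z(J)|$ odd and $J\not\le H$. Put $S=J/Z(J)$, and let $A\le\Aut(S)$ be the group induced by $JH$. Then the image of $H$ lies in a maximal subgroup $Y$ of $A$ of odd index with $S\not\le Y$. Every $Y$-invariant $2$-subgroup of $S$ lifts to an isomorphic $H$-invariant subgroup of $J$.
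\end{lemma}

\begin{proof}
The image $\overline H$ of $H$ has odd index in $A=S\overline H$. The image of $H\cap J$ in $S$ is nontrivial, proper and normalized by $\overline H$. So $S\not\le\overline H$, and any maximal subgroup containing $\overline H$ will do. The last assertion holds because $|Z(J)|$ is odd.
\end{proof}

\subsection{Groups of Lie type in characteristic $2$}

\begin{lemma}\label{char2-sub}
In Lemma~{\rm\ref{descent}}, let $J$ be simple of Lie type in characteristic $2$. Then $J=\PSL(n,2^f)$, and $Y\cap J$ is the stabilizer of a point or a hyperplane.
\end{lemma}

\begin{proof}
The group $\Pi=Y\cap J$ is parabolic. By Lemma~\ref{two}, $E=O_2(\Pi)$ is abelian and $Y$ is transitive on $E^\#$. As $E$ is regular on the parabolic subgroups opposite to $\Pi$, the group $Y$ is $2$-transitive on them. Let $\Pi^-$ be one of these subgroups. In a thick spherical building any two chambers have a common opposite \cite[3.30]{Tits}. So any two conjugates of $\Pi^-$ are opposite to a common conjugate of $\Pi$. Hence $A$ is $2$-transitive on the conjugates of $\Pi^-$. By \cite[Table 7.4]{Cameron}, either the lemma holds or $J$ is $\PSU(3,2^f)$ or ${\rm Sz}(2^f)$. In those two cases $E$ is nonabelian.
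\end{proof}

\begin{lemma}\label{char2}
If $T$ is of Lie type in characteristic $2$, then $T=\PSL(2,k)$ and $\Ga=\K_{k+1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{char2-sub} and duality, $T=\PSL(n,q)$, and $G$ acts on the projective space with $H$ fixing a point $\pi_\a$. Also $E=O_2(H)$ is the group of transvections with centre $\pi_\a$, so $k=q^{n-1}$. Extend $\a\mapsto\pi_\a$ to a $G$-equivariant map $\g\mapsto\pi_\g$ on $V$. Then $\pi_\b\ne\pi_\a$, as $G=\l H,g\r$. The image of $\Ga(\a)$ is the $E$-orbit of $\pi_\b$, which has size $q$. Since $L$ is primitive, $k=q$ and $n=2$.

Now $B$ is transitive on the $q-1$ points other than $\pi_\a$ and $\pi_\b$. The group $C=T_{\a\b}$ has order dividing $q-1$, and $g$ is an involution fixing exactly one point $\pi$. Since $B$ normalizes $C\l g\r$, the Frattini argument gives $B=\C_B(g)C$. As $\C_B(g)$ fixes $\pi$, we obtain $q-1=|\pi^B|\le|C|$. So $X$ is a Borel subgroup, and $\Ga=\K_{q+1}$.
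\end{proof}

\subsection{The groups $\PSL(2,q)$ and ${}^2G_2(q)$}

\begin{lemma}\label{abelian}
Let $T$ be one of the groups in Example~{\rm\ref{ex-ab}}. If $H$ normalizes a Sylow $2$-subgroup $E$ of $T$, then $\Ga$ is one of the graphs in that example.
\end{lemma}

\begin{proof}
By Lemma~\ref{two}, $X=E{:}T_{\a\b}$. So $|T_{\a\b}|$ is odd and $g$ is an involution. Since $\Out(T)$ is abelian, $B$ has a normal $2$-complement $D$, and $D\cap T=T_{\a\b}$. It is normalized by $g$. The number of $D$-orbits on $E^\#$ is odd and divides $|B:D|$, so it is $1$. Thus $\Ga\cong\Cos(TD,ED,g)$.
\end{proof}

\begin{lemma}\label{L2}
Let $T=\PSL(2,q)$, where $q\ne5,9$ is a power of an odd prime $p$. Then line $1$, $4$ or $5$ of Table~{\rm\ref{tab}} holds.
\end{lemma}

\begin{proof}
By Dickson's list \cite[II.8.27]{Huppert}, $X$ is dihedral, $\A_4$, $\S_4$, $\A_5$, $\PSL(2,r)$ or $\PGL(2,r)$, where $\FF_r\subset\FF_q$. If $X$ is dihedral then $X=2^2$, since $|Z(X)|\ne2$ by Lemma~\ref{two}. If $X=2^2$ or $\A_4$, then $q\equiv\pm3\pmod 8$ and Lemma~\ref{abelian} applies.

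Suppose that $X=\PSL(2,r)$ with $r\ge5$, or $X=\PGL(2,r)$. By Lemmas~\ref{local}(iii) and \ref{two}, either $k=r+1$, or $X=\PSL(2,9)$ and $k=6$. In the latter case $T_{\a\b}=\A_5$ is self-normalizing in $T$, contrary to Lemma~\ref{flip}. In the former case we may take $O_p(T_{\a\b})$ to be the group of translations by $\FF_r$. Its normalizer in $T$ consists of the maps $x\mapsto ax+b$, where $b\in\FF_q$ and $a\in\FF_r^*$ is a square in $\FF_q$. Every such $a$ occurs in $T_{\a\b}$; for $X=\PSL(2,r)$ this is because $|T:X|$ is odd, so that $|\FF_q:\FF_r|$ is odd. Thus $|\N_T(T_{\a\b}):T_{\a\b}|$ is odd, again a contradiction.

There remain $(X,\ell)=(\S_4,3)$ and $(\A_5,5)$ with $p\ne\ell$. Here $k=\ell+1$ and $T_{\a\b}=\D_{2\ell}$, and $q\equiv\pm7\pmod{16}$ or $q\equiv\pm3\pmod8$, respectively. The normalizer of $T_{\a\b}$ lies in a dihedral group of order $q\mp1$. So Lemma~\ref{flip} gives $q\equiv\pm1\pmod{4\ell}$, and we may take $g$ to be the unique involution of $\PGL(2,q)$ centralizing $O_\ell(T_{\a\b})$. If $\ell=5$ then $q$ is an odd power of $p$, so $p\equiv\pm1\pmod5$. In both cases $X$ lies in a conjugate of $\PGL(2,p)$, and this conjugate contains $g$ by uniqueness. Hence $q=p$, and $\Ga$ is as in Example~\ref{ex-L2}.
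\end{proof}

\begin{lemma}\label{Ree}
If $T={}^2G_2(q)$ with $q\ge27$, then line $2$ of Table~{\rm\ref{tab}} holds.
\end{lemma}

\begin{proof}
A Sylow $2$-subgroup of $G$ is $2^3$, so by Lemma~\ref{two} there is no $H$-invariant subgroup of order $2$ or $4$. Apply Lemma~\ref{descent} and Theorem~\ref{LSK} repeatedly. We obtain an $H$-invariant subgroup $J={}^2G_2(r)'$ such that $J\le H$ or $r=3$. If $J\not\le H$, then $H$ normalizes a Sylow $2$-subgroup of $J=\PSL(2,8)$, and Lemma~\ref{abelian} applies.

Suppose that $J\le H$. Then $|H:J|$ is odd, so $k=r^3+1$ by Lemma~\ref{local}(iii), and $O_3(T_{\a\b})\ne1$. Thus $\N_T(T_{\a\b})$ lies in a Borel subgroup. The index $q^3+1$ of the latter is divisible by $k_2=4$, contrary to Lemma~\ref{flip}.
\end{proof}

\subsection{The other groups of Lie type in odd characteristic}
In this subsection $T$ is of Lie type over $\FF_q$, where $q$ is a power of an odd prime $p$, and $T\ne\PSL(2,q),{}^2G_2(q)$. A Sylow $2$-subgroup of $T$ is $\SD_{16}$ or has order greater than $16$. So Lemma~\ref{two} gives:
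\begin{equation}\label{eq-24}
\mbox{$G$ has no $H$-invariant subgroup of order $2$ or $4$.}
\end{equation}

\begin{lemma}\label{parab}
$H$ normalizes no nontrivial $p$-subgroup of $T$.
\end{lemma}

\begin{proof}
Suppose otherwise. By the Borel--Tits theorem and Theorem~\ref{LSK}, $H$ normalizes a proper parabolic subgroup of $T$, and $T$ is $\PSL(n,q)$ or $E_6(q)$.

We begin with a remark common to both cases. Let $\Pi$ be an $H$-invariant parabolic subgroup whose unipotent radical $R$ is abelian, and suppose that a central involution $z$ of a Levi factor inverts $R$. Then $R\l z\r$ is $H$-invariant. After conjugating $z$ by an element of $R$, we have $H\cap R\l z\r=R_0\l z\r$, where $R_0=H\cap R$. By Lemma~\ref{local}(ii) and (\ref{eq-24}),
\begin{equation}\label{eq-z}
R_0\l z\r\le K\quad\mbox{and}\quad R_0\ne1 .
\end{equation}

{\bf Case 1.} Let $T=E_6(q)$, with $\Pi$ of type $D_5$. Then $R$ is a half-spin module of dimension $16$ for the subgroup ${\rm Spin}_{10}^+(q)$ of the Levi factor, whose central involution $z$ inverts $R$. The natural $10$-dimensional module contains nine orthonormal vectors. Their even products in the Clifford algebra form an extraspecial group $2^{1+8}$ with centre $\l z\r$, which is therefore irreducible on $R$. As $X$ contains a Sylow $2$-subgroup of $\Pi$, it contains a $\Pi$-conjugate of this group. Hence $R_0$ spans $R$ over $\FF_q$.

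By (\ref{eq-z}), $R_0\le T_\b\le\Pi^g$. Relative to a maximal split torus of $\Pi\cap\Pi^g$, the group $R\cap\Pi^g$ is a product of root subgroups, so it is an $\FF_q$-subspace of $R$. Thus $R\le\Pi^g$.

On the other hand $\Pi^g\ne\Pi$, since $T=\l X,g\r$. So $\Pi$ and $\Pi^g$ correspond to distinct weights $\lambda,\mu$ of a $27$-dimensional module. The roots of $R$ are the $u$ with $(u,\lambda)=1$, and those of $\Pi^g$ are the $u$ with $(u,\mu)\ge0$. If $(\lambda,\mu)=1/3$, then $u=\lambda-\mu$ is a root of $R$ with $(u,\mu)<0$. Otherwise $(\lambda,\mu)=-2/3$, and such a root exists because the roots of $R$ sum to a positive multiple of $\lambda$. This is a contradiction.

{\bf Case 2.} Let $T=\PSL(n,q)$, acting on $U=\FF_q^n$. As $q$ is odd, the number of flags with factors of dimensions $n_1,\dots,n_c$ has the same parity as $n!/(n_1!\cdots n_c!)$. So in an $X$-invariant flag the $n_i$ have pairwise disjoint binary expansions. In particular they are distinct, so no graph automorphism normalizes the stabilizer of the flag. Hence $G\le{\rm P\Gamma L}(n,q)$, and $H$ is reducible on $U$.

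Let $2^a\le n<2^{a+1}$. Exactly one factor of an $H$-invariant flag has dimension at least $2^a$. Call an $H$-invariant subspace {\it small} if its dimension is less than $2^a$, and {\it large} otherwise. A small subspace has dimension at most $n-2^a<n/2$. If $W_1$ and $W_2$ are small, the flag $W_1\le W_1+W_2\le U$ shows that $W_1+W_2$ is small. Dually, an intersection of large subspaces is large. Let $W$ be the largest small subspace and $W^*$ the smallest large one.

We claim that $W\cap W^*=0$. We may assume $W\ne0$. Put $\Pi=T_W$. One of $\dim W$ and $n-\dim W$ is even, so (\ref{eq-z}) applies to an involution $z$ whose eigenspaces are $W$ and a complement $W'$. For a vertex $\g=\a^x$ put $W_\g=W^x$, and consider the $H$-equivariant maps
\[\g\mapsto W\cap W_\g,\qquad\g\mapsto W+W_\g\qquad(\g\in\Ga(\a)).\]
Since $L$ is primitive, each map is constant or injective. A constant value is invariant under $H$ and $g$, so it is $0$ or $U$. As $2\dim W<n$, the second map is injective.

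Suppose that the first is injective too. Let $\Pi_1$ and $\Pi_2$ consist of the elements of $\Pi$ acting as scalars on $W$ and on $U/W$, respectively. Then $X\cap\Pi_i\le K$ for $i=1,2$, and $\Pi/\Pi_1\Pi_2$ is cyclic. A Sylow $2$-subgroup $P$ of $X$ is Sylow in $\Pi$, so $P\cap\Pi_1\Pi_2=(P\cap\Pi_1)(P\cap\Pi_2)\le K$. By Lemma~\ref{local}(ii), $X\le K$, contrary to Lemma~\ref{flip}.

Thus $W\cap W_\g=0$ for all $\g\in\Ga(\a)$. As $z\in K$ preserves $W_\g$, we get $W_\g\le W'$. So these subspaces span a nonzero $H$-invariant subspace meeting $W$ trivially. This subspace cannot be small, so it contains $W^*$, and the claim follows.

The same argument in the dual space gives $W+W^*=U$. Hence $U=W\oplus W^*$, and both summands are nonzero because $H$ is reducible. One summand has even dimension, so $H$ centralizes an involution of $T$. This contradicts (\ref{eq-24}).
\end{proof}

\begin{lemma}\label{step}
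In Lemma~{\rm\ref{descent}}, let $S$ be of Lie type over a field $\FF_r$ of characteristic $p$, with $S\ne\PSL(2,r),{}^2G_2(r)$. Then one of the following holds, where $J_1$ denotes an $H$-invariant quasisimple proper subgroup of $J$.
\begin{itemize}
\item[(a)] There is a subfield subgroup $J_1$ over $\FF_{r_0}$, where $r$ is an odd power of $r_0$.
\item[(b)] $(J,J_1)=({}^3D_4(r),G_2(r))$; or $J=G_2(r)$ or ${}^3D_4(r)$, and $J_1=\SL^\e(3,r)$ with $r\equiv\e1\pmod4$.
\item[(c)] $J$ is orthogonal, and $J_1=\Omega(U_2)$ for a decomposition as in the second alternative of Lemma~{\rm\ref{decomp}(i)}, with $\dim U_2=2b+1$.
\item[(d)] $J_1\le H$, and $(S,J_1)$ is one of $(\Omega_7(p),\Sp(6,2))$, $(\POm_8^+(p),\Omega_8^+(2))$, $(G_2(p),\PSU(3,3))$ and $(\PSU(3,5),\A_6)$, with $p\equiv\pm3\pmod8$.
\item[(e)] $J$ is orthogonal of dimension $6$ and, after scaling the form, $H$ normalizes the group $E\cong2^4$ of even sign changes of an orthonormal basis.
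\end{itemize}
\end{lemma}

\begin{proof}
We go through Theorem~\ref{LSK}. Cases (1) and (6) give (a) and (b). Case (2) contradicts Lemma~\ref{parab}. In case (4) there is a nontrivial $H$-invariant $2$-subgroup which has order $2$ or is not elementary abelian, contrary to Lemma~\ref{two}. Case (5) is excluded by (\ref{eq-exc}) and Lemma~\ref{two}(i).

Consider case (3). If $t=2$, then Lemma~\ref{decomp}(i) and (\ref{eq-24}) give (c). If $t\ge3$, then Lemmas~\ref{decomp}(ii) and \ref{two}, with (\ref{eq-24}), give $t=6$ and $|G|_2\le2^4|\S_6|_2^2=2^{12}$. A classical group of dimension at least $12$ in odd characteristic has larger Sylow $2$-subgroups. So each $U_i$ has dimension $1$, and (e) holds.

In case (7), the group $2^3{\cdot}\PSL(3,2)$ is excluded by Lemma~\ref{two}(iv). We obtain a pair as in (d), and must show that $J_1\le H$. If not, apply Lemma~\ref{descent} to $J_1$. Lemma~\ref{char2-sub} excludes $\Sp(6,2)$ and $\Omega_8^+(2)$. For $\A_6$ and $\PSU(3,3)$, we obtain an $H$-invariant subgroup $\D_8$, $\S_4$, $4{\cdot}\S_4$ or $4^2{:}\S_3$. Each of these has a characteristic subgroup of order $2$ or $4$, contrary to (\ref{eq-24}).
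\end{proof}

\begin{lemma}\label{oddchar}
Line $7$, $8$ or $9$ of Table~{\rm\ref{tab}} holds.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{step} repeatedly, starting from $T$. The process ends either with (e), or with a quasisimple normal subgroup $J$ of $H$.

{\bf Case 1.} It ends with (e). All earlier steps have type (a), so $T=\POm_6^\pm(q)$ and $X$ stabilizes the six axes of an orthonormal basis. Thus $|T|_2\le2^8$, and (\ref{eq-O}) forces $q\equiv\pm3\pmod8$. So $X\le E{:}\A_6$. The group $X/E\cong T_{\a\b}$ has odd index in $\A_6$ and trivial $O_2$, hence is $\A_6$. By Lemmas~\ref{frame} and \ref{flip}, $p\equiv\pm11\pmod{24}$, and we may take $T_{\a\b}$ and $g$ to be the $A$ and $g$ of Lemma~\ref{frame}. Then $\l X,g\r$ is defined over $\FF_p$, so $q=p$. Thus $\Ga$ is as in Example~\ref{ex-new}.

{\bf Case 2.} It ends with $J\unlhd H$, and a step of type (c) was used. Then $T=\Omega(U)$, where $U=U_1\perp U_2$ has type $(a+b,2)$. The group $J$ is trivial on $U_1$ and absolutely irreducible on $U_2$, and $\dim U_2=2b+1>\dim U_1$. Either $J=\Omega_{2b+1}(r)$ with $b\ge2$, or $J=\Sp(6,2)$ and $b=3$.

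In the first case $J$ is not the socle of a $2$-transitive group, so $J^g$ centralizes $J$ by Lemma~\ref{local}(iii). Being perfect, $J^g$ is trivial on $U_2$. So $[U,J^g]\le U_1$, which is impossible as $\dim[U,J^g]=\dim U_2$.

In the second case $\binom{a+3}{a}$ is odd with $a<3$, so $a=0$. The centralizer of $J$ in ${\rm O}(U)$ is $\l z_1,z_2\r$, which meets $T$ trivially. Since $\Out(J)=1$, we get $X=J$. But $|J|_2=2^9$, whereas $|T|_2\ge2^{10}$ by (\ref{eq-O}).

{\bf Case 3.} It ends with $J\unlhd H$, and no step of type (c) was used. The $2$-part of the order is halved on passing from $G_2$ or ${}^3D_4$ to $\SL^\e(3,r)$ or $\PSU(3,3)$, and on passing to $\A_6$. It is unchanged at every other step. So $|X:J|_2\le2$, and $H/J$ is soluble. By Lemma~\ref{local}(iii), $J/Z(J)$ is the socle of $L$. As $k$ is even, there are five possibilities.

(1) $T=\PSL(s,q)$ and $J=\PSL(s,r)$, where $s\ge4$ is even, $q$ is an odd power of $r$, and $k=(r^s-1)/(r-1)$. Up to duality, $T_{\a\b}^\infty=J_\b^\infty$ fixes a unique point of the projective space over $\FF_q$. So $\N_T(T_{\a\b})$ lies in a subgroup of index $(q^s-1)/(q-1)$. This index has $2$-part $k_2$, contrary to Lemma~\ref{flip}.

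(2) $T$ is $\PSU(3,q)$, $G_2(q)$ or ${}^3D_4(q)$, and $J/Z(J)=\PSU(3,r)$, where $q$ is an odd power of $r$. Then $k=r^3+1$, so $k_2=(q+1)_2$. Also $O_p(T_{\a\b})\ne1$, so $\N_T(T_{\a\b})$ lies in a proper parabolic subgroup. Every such subgroup has index divisible by $q+1$, contrary to Lemma~\ref{flip}.

(3) $T$ is $G_2(q)$ or ${}^3D_4(q)$ with $p\ne3$, and $J=\PSU(3,3)$. The group $J$ is absolutely irreducible on the $7$-dimensional module for $G_2$. So its centralizer in the relevant orthogonal group, of dimension $7$ or $8$, is a $2$-group. As $|X:J|_2=2$ and $X$ contains $G_2(2)$, we get $X=G_2(2)$. Thus $k=28$, $|T_{\a\b}|_2=16$, and $R=O_3(T_{\a\b})\cong3^{1+2}$. The centralizer of an involution of $T$ has abelian Sylow $3$-subgroups, as it has type $A_1A_1$ and $p\ne3$. So $|\C_T(R)|$ is odd, and $|\N_T(R)|_2\le|\GL(2,3)|_2=16$. This contradicts Lemma~\ref{flip}.

(4) $T=\PSU(3,q)$ with $q$ an odd power of $5$, and $J=\A_6$. Here $\C_T(J)=1$, so $X=\M_{10}$, $k=10$ and $T_{\a\b}=3^2{:}{\rm Q}_8$. The subgroup $3^2$ lifts to an absolutely irreducible subgroup $3^{1+2}$ of $\SU(3,q)$. So $\N_T(3^2)\le3^2{:}\SL(2,3)$, which has $2$-part $8$. This contradicts Lemma~\ref{flip}.

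(5) $T=\Omega_7(q)$ with $q\equiv\pm3\pmod 8$, and $J=\Sp(6,2)$. Then $X=J$ and $k=28$ or $36$. Up to conjugacy in $\Aut(T)$, the group $X$ is the one in Lemma~\ref{E7}; see \cite{BHR}. By that lemma and Lemma~\ref{flip}, $k=28$ and $p\equiv\pm11\pmod{24}$, and we may take $g=-\rho_v$. Then $\l X,g\r\le\Omega_7(p)$, so $q=p$, and $\Ga$ is as in Example~\ref{ex-new}.
\end{proof}

\subsection{Sporadic groups}
We use the following model of the McLaughlin graph $\Sigma$, see \cite{BVM}. Fix a point $\infty$ of the Steiner system $S(4,7,23)$. The vertices of $\Sigma$ are the other $22$ points, the $77$ hexads (blocks through $\infty$, with $\infty$ removed), and the $176$ heptads (blocks missing $\infty$). A point is adjacent to the hexads missing it and the heptads containing it, and to no point. Two hexads are adjacent when they are disjoint. No heptad contains a hexad. The group $\McL$ acts on $\Sigma$ with vertex stabilizer $\PSU(4,3)$, and its subgroup $\M_{22}$ acts in the evident way.

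\begin{lemma}\label{M22type}
If $T$ is $\M_{22}$, $\M_{23}$ or $\McL$, then either $T=\M_{23}$ and $\Ga=\K_{23}$, or line $6$ of Table~{\rm\ref{tab}} holds.
\end{lemma}

\begin{proof}
Suppose first that $O_2(X)=1$. By Lemmas~\ref{spor}(b) and \ref{local}(iii), $X=\M_{22}$ and $k=22$. If $T=\M_{23}$, then $\Ga=\K_{23}$. If $T=\McL$, then $T_{\a\b}=\PSL(3,4)$ has orbits $1+21$ on the $22$ points, so it fixes exactly one vertex of $\Sigma$. Its normalizer therefore lies in $\PSU(4,3)$, where $\PSL(3,4)$ is maximal. This contradicts Lemma~\ref{flip}.

Now let $E=O_2(X)\ne1$. By Lemmas~\ref{two} and \ref{spor}(a), $E\cong2^4$, and $T_{\a\b}\cong X/E$ has odd index in one of the automizers listed. Its order is divisible by $5$, because $B$ is transitive on $E^\#$ and $|G:T|\le2$. So $T_{\a\b}$ is $\S_5$, $(3\times\A_5){:}2$, $\A_6$ or $\A_7$. In the first two cases $T_{\a\b}$ induces every automorphism of its normal subgroup $\A_5$. In the last case $T_{\a\b}\l g\r$ is $\A_7\times2$ or $\S_7$. In these three cases an involution of $T_{\a\b}\l g\r$ centralizes a subgroup $\A_5$, contrary to Lemma~\ref{spor}(c).

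Hence $X=2^4{:}\A_6$. Up to conjugacy in $\Aut(T)$, it is the stabilizer of a hexad $\Del$ in a subgroup $M=\M_{22}$. If $T=M$, then $\Ga$ is the graph of Example~\ref{ex-M22}. So assume $T\ne M$. Since $|H^1(\A_6,2^4)|=2$, the complement $T_{\a\b}$ is conjugate in $X$ to one of the following.
\begin{itemize}
\item $B_1$, the stabilizer of a point $x\notin\Del$, with orbits $1+6+15$ on the $22$ points.
\item $B_2$, the stabilizer of a hexad $\Del'$ disjoint from $\Del$, with orbits $6+6+10$.
\end{itemize}

Let $T=\M_{23}$. The normalizer of $B_1$ preserves $\Del$, hence the block $\Del\cup\{\infty\}$, and so fixes $\infty$. The normalizer of $B_2$ fixes $\infty$, the only fixed point of $B_2$. In both cases $\l X,g\r\le M$, a contradiction.

Let $T=\McL$. The only vertices of $\Sigma$ fixed by $B_2$ are $\Del$ and $\Del'$, and some element of $M$ interchanges them. By Lemma~\ref{frame} with $q=3$, the group $B_2$ is self-normalizing in $T_\Del\cong\PSU(4,3)$. Hence $\N_T(B_2)\le M$, and so $T_{\a\b}$ must be $B_1$.

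The only vertices of $\Sigma$ fixed by $B_1$ are $x$ and $\Del$. As $T=\l X,g\r$, the element $g$ interchanges them. In the projective plane of order $4$ derived at $x$, the set $\Del$ is a hyperoval. Its six external lines give a $B_1$-orbit of length $6$ among the neighbours of $\Del$. So $B_1$ also has an orbit of length $6$ among the neighbours of $x$. A vertex in this orbit is fixed by a subgroup $\A_5$ of $B_1$. Such a subgroup has orbits $1+1+5+15$ or $1+6+5+10$ on the $22$ points. In both cases the only invariant $6$-set missing $x$ is $\Del$. The only invariant $7$-set containing $x$ is $\Del\cup\{x\}$, which is not a heptad. So the vertex is $\Del$, which is fixed by $B_1$. This is a contradiction.
\end{proof}

\begin{lemma}\label{sporadic}
If $T$ is sporadic, then $(T,\Ga)=(\M_{11},\K_{11})$ or $(\M_{23},\K_{23})$, or line $3$ or $6$ of Table~{\rm\ref{tab}} holds.
\end{lemma}

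\begin{proof}
Let $Y$ be a maximal subgroup of $G$ containing $H$. By Lemma~\ref{two}, $Y$ satisfies the hypothesis of Lemma~\ref{spor}. The groups $\M_{22}$, $\M_{23}$ and $\McL$ are covered by Lemma~\ref{M22type}, and ${\rm J}_1$ by Lemma~\ref{abelian}. Lemma~\ref{two}(iv) excludes ${\rm Co}_3$ and ${\rm Th}$. In the remaining cases $G=T$.

Let $T=\M_{11}$. Since $L$ has no normal $2$-complement, $H\not\le3^2{:}\SD_{16}$. The only proper subgroups of odd index in $\M_{10}$ are its Sylow $2$-subgroups. So $H=\M_{10}$ and $\Ga=\K_{11}$.

Let $T=\M_{24}$. Then $k=16$, and $B$ embeds with odd index in $\A_8\cong\GL(4,2)$. As $O_2(B)=1$, we get $H=2^4{:}\A_8$. But the subdegrees of $T$ on octads are $1,30,280,448$.

Let $T={\rm Ly}$, and put $J=3{\cdot}\McL\le Y$ and $X_0=H\cap J$. Then $H$ induces an outer automorphism on $\McL$. If $O_2(X_0)\ne1$, then $O_2(X_0)\cong2^4$ by Lemma~\ref{two}, since $|T|_2=2^8$ and $J$ has $2$-rank $4$. If $O_2(X_0)=1$, then Lemmas~\ref{spor}(b) and \ref{local}(iii) show that the image of $X_0$ in $\McL$ is $\M_{22}$. Both conclusions contradict Lemma~\ref{spor}(d).
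\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
If $T=\A_n$, then by \cite[Theorem 1.1]{LLL2} either $\Ga=\K_n$ with $n$ odd, or $\Ga=\O_{2^e-1}$ with $n=2^{e+1}-1$ and $e\ge2$. (The binomial coefficient printed there as the value of $n$ is the order of the graph; the value of $n$ given here is the one obtained in its proof.) Every other simple group is covered by one of Lemmas~\ref{char2}, \ref{L2}, \ref{Ree}, \ref{oddchar} and \ref{sporadic}. The converse was shown in Section~\ref{sec-ex}, as was the count for line 3. In lines 4--9, the proofs determine $X$ and the double coset $XgX$ up to an automorphism of $T$, so the graph is unique.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor}}]
Let $A=\Aut\Ga$ be $s$-arc-transitive, where $s=2$ or $3$, and let $N$ be maximal among the intransitive normal subgroups of $A$. As $|V|$ is odd, $N$ has at least three orbits. By \cite{Praeger}, $\Ga$ is a normal cover of the quotient $\Ga_N$, on which $G=A/N$ is quasiprimitive and $s$-arc-transitive. By \cite{Li}, $G$ is almost simple. So Theorem~\ref{main} applies to $\Ga_N$, which proves the first assertion and (i).

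Let $s=3$. Then $\Ga_N$ is not complete, and $k(k-1)^2$ divides the order of a vertex stabilizer in $G$. In lines 5--9 of Table~\ref{tab} the group $\Out(T)$ is a $2$-group, and $(k-1)^2$ does not divide $|T_\a|$. So these lines do not occur, and (ii) follows.
\end{proof}

\end{document}
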